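\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\title{A short proof of the general-position theorem\\ for linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Pham, Quang-Ham and Xue proved that a linear hypergraph on $N$ vertices, with edges of size $O(\sqrt N)$ and with $O(N^2\log N)$ triples inside its edges, has a set of $\Omega(\sqrt N)$ vertices meeting every edge at most twice. This settled a conjecture of Payne and Wood and a question of Gowers. We give a short, self-contained proof. The set is obtained by maximizing one explicit function, and the only probabilistic tool is linearity of expectation.
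\end{abstract}

\section{Introduction}

Let $(V,\mathcal E)$ be a finite \emph{linear} hypergraph: distinct edges share at most one vertex. We call the vertices \emph{points} and the edges \emph{lines}. A set is \emph{collinear} if it is contained in a line. A \emph{triple} is a set of three distinct points, and the \emph{degree} of a point is the number of collinear triples containing it. A set is \emph{independent} if it contains no collinear triple. We write $\alpha(U)$ for the largest size of an independent subset of $U\subseteq V$. Logarithms are natural.

\begin{theorem}[Pham, Quang-Ham and Xue {\cite[Theorem~1]{PQX}}]\label{thm:main}
For every $C\ge1$ there are $c>0$ and $N_0$ such that the following holds. If $(V,\mathcal E)$ is a linear hypergraph with $N=|V|\ge N_0$,
\[
 \max_{B\in\mathcal E}|B|\le C\sqrt N
 \qquad\text{and}\qquad
 \sum_{B\in\mathcal E}\binom{|B|}3\le CN^2\log N,
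\]
then $\alpha(V)\ge c\sqrt N$.
\end{theorem}

Disjoint lines of size $\sqrt N$ show that the order of magnitude is best possible.

\paragraph{Previous results.}
Gowers~\cite{Gowers} asked how many points in the plane force either $k$ collinear points or $k$ points in general position. Payne and Wood~\cite{PW} proved that $O(k^2\log k)$ points suffice. They conjectured that $N$ points with at most $\sqrt N$ on a line always contain $\Omega(\sqrt N)$ in general position, which gives the optimal answer $\Theta(k^2)$. Hajnal and Szemer\'edi~\cite{HS} obtained $O(k^2\log k/\log\log k)$ for Gowers's question. Balogh, Clemen, Dumitrescu and Liu~\cite{BCDL} obtained $\Omega(\sqrt{N\log\log N/\log N})$ for the conjecture, using a coloring theorem of Cooper and Mubayi~\cite{CM}. Theorem~\ref{thm:main} settles both problems.

To our knowledge, the proof in~\cite{PQX} is the only previous one. It samples the points, controls the sampled lines by a Chernoff bound, and then runs a capped version of the random selection process of Martinsson and Steiner~\cite{MS} and Yu and Zhang~\cite{YZ}. Each point carries a truncated potential with logarithmic, polynomial and product terms. The conditional drift of this potential is estimated at every step, and the errors are charged to six-point configurations.

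\paragraph{What is new.}
We replace the process, the cap, the potentials, the drift estimates and the concentration bound by one deterministic inequality, Lemma~\ref{lem:key}. It holds for every triangle-free set, with no assumption on degrees or line sizes, and its proof is a one-step exchange argument. A first-moment calculation then gives Theorem~\ref{thm:main} in full, with $c=1/(4800C)$ and with $N_0$ independent of $C$. No outside result is used. (The argument of~\cite{PQX} also bounds the probability that each individual point is selected. We neither need nor reprove that intermediate statement.)

Our starting point is the function $\sum_v w_v(1-\log w_v)-\sum_{uv\in E(G)}w_uw_v$ of vertex weights in a graph~$G$. OpenAI~\cite{OAI}, following Davies~\cite{Davies}, maximize this function and bound how much is lost when a vertex is put into the independent set. The new idea here is the choice of the subtracted term: we sum over collinear sets of \emph{all} sizes $j\ge3$, with coefficient $(j-1)!$. Long lines then need no separate treatment. Removing short cycles by sampling is standard; see~\cite{DLR}. The bound in Lemma~\ref{lem:count} is essentially that of~\cite[Lemmas~6--8]{PQX}. We use the same threshold $D^{1/3}$, but count directly.

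\section{An inequality for triangle-free sets}

A \emph{triangle} consists of three collinear triples $\{a,b,c'\}$, $\{b,c,a'\}$, $\{c,a,b'\}$ such that $\{a,b,c\}$ is not collinear. The lines containing the three triples are its \emph{sides}. The sides are distinct, so by linearity they meet pairwise only in $a$, $b$ and $c$. Hence a triangle has six distinct points.

Fix $U\subseteq V$, and let $\cS$ be the family of all collinear subsets of $U$ with at least three points. Put $h(t)=t-t\log t$, with $h(0)=0$. This function is continuous and increasing on $[0,1]$, and $h(1)=1$. For weights $w\in[0,1]^U$, write $w_S=\prod_{v\in S}w_v$ and define
\[
 P(w)=\sum_{S\in\cS}(|S|-1)!\,w_S,
 \qquad
 F(w)=\sum_{v\in U}h(w_v)-P(w).
\]

\begin{lemma}\label{lem:key}
If $U$ contains no triangle, then for every $z\in[0,1]^U$ and every real $n\ge1$,
\[
 F(z)\le(2\log n+3)\,\alpha(U)+|U|\,h(1/n).
\]
\end{lemma}

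\begin{proof}
Given an independent set $I\subseteq U$, call a point $v\in U\setminus I$ \emph{free} if $I\cup\{v\}$ is independent, and \emph{blocked} otherwise. Call a pair $(I,w)$ \emph{admissible} if $w\in[0,1]^U$ equals $1$ on $I$ and $0$ on the blocked points. By compactness, we may choose an admissible pair maximizing
\[
 F(w)+(2\log n+2)|I|.
\]
We will show that \emph{every free point has weight at most $1/n$}. This suffices: the pair $(\varnothing,z)$ is admissible and $P\ge0$, so
\[
 F(z)\le F(w)+(2\log n+2)|I|\le |I|+|U|\,h(1/n)+(2\log n+2)|I|.
\]

Let $v$ be free, and let $L_v=\partial_vP(w)\ge0$. As a function of the weight $t$ of $v$ alone, $F$ equals $h(t)-L_vt$ plus a constant. Since $h'(t)=-\log t$, maximality gives
\begin{equation}\label{eq:stationary}
 w_v=e^{-L_v},
 \qquad\text{and hence}\qquad
 h(w_v)=w_v+w_vL_v=w_v+\sum_{S\in\cS:\,v\in S}(|S|-1)!\,w_S .
\end{equation}

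Now fix a free point $x$ and put $L=L_x$. We estimate the cost of adding $x$ to $I$. Let $K$ be the set of free points that become blocked when $x$ is added; note that $x\notin K$. Each $u\in K$ lies in a collinear triple $\{x,u,y_u\}$ with $y_u\in I$. We use the absence of triangles only through the following fact:
\begin{equation}\label{eq:line}
 \text{if $S\in\cS$ and $|S\cap K|\ge2$, then $S\cup\{x\}$ is collinear.}
\end{equation}
Indeed, take distinct $u,v\in S\cap K$ and a third point $s\in S$. If $x$ were not on the unique line through $u$ and $v$, then $\{x,u,y_u\}$, $\{u,v,s\}$, $\{v,x,y_v\}$ would be a triangle.

Let $w'$ be obtained from $w$ by setting the weights on $K$ to zero. This removes from $F$ the terms $h(w_u)$ with $u\in K$, and the terms of $P$ whose sets meet $K$. By~\eqref{eq:stationary},
\begin{equation}\label{eq:loss}
 F(w)-F(w')=\sum_{u\in K}w_u+\sum_{S\in\cS:\,|S\cap K|\ge2}\bigl(|S\cap K|-1\bigr)(|S|-1)!\,w_S .
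\end{equation}
For $j\ge2$, let $A_j$ be the sum of $w_{v_1}\cdots w_{v_j}$ over all sequences $(v_1,\dots,v_j)$ such that $x,v_1,\dots,v_j$ are distinct collinear points of $U$. A set $S\in\cS$ containing $x$ gives $(|S|-1)!$ such sequences, so
\[
 L=\sum_{j\ge2}A_j .
\]
We compare the terms of~\eqref{eq:loss} with this sum.
\begin{itemize}
\item The first sum is at most $A_2$, because the sequence $(u,y_u)$ contributes $w_u$ to $A_2$.
\item A set $S\not\ni x$ of size $j\ge3$ in the second sum contributes at most $j!\,w_S$. By~\eqref{eq:line}, all $j!$ of its orderings are counted in $A_j$. So these sets contribute at most $\sum_{j\ge3}A_j$ in total.
\item The sets $S\ni x$ of size $j+1$ have $|S\cap K|\le j$, so together they contribute at most $w_x(j-1)A_j$. Cutting a sequence in two shows that $A_{i+k}\le A_iA_k$ for $i,k\ge2$. Summing over $i$ and $k$ gives $\sum_{j\ge4}(j-3)A_j\le L^2$. So the sets containing $x$ contribute at most
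\[
 w_x\sum_{j\ge2}(j-1)A_j\le e^{-L}(L^2+2L)\le2 .
\]
\end{itemize}
Therefore $F(w)-F(w')\le L+2$.

Finally, obtain $w''$ from $w'$ by raising the weight of $x$ to $1$. This does not decrease any term $h(\cdot)$, and it increases $P$ by at most $\partial_xP(w')\le L$. The pair $(I\cup\{x\},w'')$ is admissible, so maximality gives
\[
 2\log n+2\le F(w)-F(w'')\le2L+2 .
\]
Thus $w_x=e^{-L}\le1/n$, as required.
\end{proof}

\section{Proof of the theorem}

\begin{lemma}\label{lem:count}
If every point has degree at most $D$, where $D>0$, then there are at most $12|V|D^{7/3}$ triangles.
\end{lemma}

\begin{proof}
Call a line $B$ \emph{long} if $|B|-2\ge D^{1/3}$, and \emph{short} otherwise. For each point $v$, at most $2D$ ordered pairs $(u,u')$ form a collinear triple with $v$. A point $u\ne v$ on a long line through $v$ begins at least $D^{1/3}$ of these pairs, so there are at most $2D^{2/3}$ such points $u$.

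Label each triangle as in the definition, so that if it has a short side, then the side through $b$ and $c$ is short. There are at most $2D|V|$ choices for $(a,b,c')$. If the side through $b$ and $c$ is short, there are at most $2D$ choices for $(c,b')$, and then at most $D^{1/3}$ for $a'$. If all sides are long, there are at most $2D^{2/3}$ choices for each of $b'$ and $a'$. These determine $c$ as the intersection of the distinct lines $ab'$ and $ba'$. The total is at most $2D|V|\,(2D^{4/3}+4D^{4/3})$.
\end{proof}

\begin{proposition}\label{prop:degree}
There is an absolute constant $n_0$ such that the following holds for all real $n\ge n_0$. If every line of a linear hypergraph $(V,\mathcal E)$ has at most $n/2$ points, and every point has degree at most $D=\frac1{100}n^2\log n$, then $\alpha(V)\ge|V|/(60n)$.
\end{proposition}

\begin{proof}
All $o(1)$ terms below depend only on $n$. Put $p=n^{-19/20}$ and $q=n^{-1/20}$, so that $pq=1/n$. Keep each point independently with probability $p$, and then delete one point from each surviving triangle. The remaining set $U$ contains no triangle. Since $p^5D^{7/3}\le n^{-1/12}(\log n)^{7/3}=o(1)$, Lemma~\ref{lem:count} gives
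\[
 \E|U|\ge p|V|-12p^6|V|D^{7/3}=(1-o(1))\,p|V| .
\]

Let $z$ give weight $q$ to every point of $U$. A fixed set of $j$ points lies in $U$ with probability at most $p^j$. Also $(j-1)!\binom bj\le2\binom b3b^{j-3}$ for $b\ge j\ge3$, and there are at most $D|V|/3$ collinear triples. Hence
\[
 \E P(z)\le\sum_{B\in\mathcal E}\sum_{j\ge3}\binom{|B|}j\frac{(j-1)!}{n^j}
 \le\frac2{n^3}\sum_{B\in\mathcal E}\binom{|B|}3\sum_{j\ge3}2^{3-j}
 \le\frac{4D|V|}{3n^3}=\frac{|V|\log n}{75n}.
\]
Apply Lemma~\ref{lem:key} to $U$ and $z$, use $\alpha(U)\le\alpha(V)$, and take expectations. Since $h(q)-h(1/n)=(\frac1{20}+o(1))\,q\log n$, we obtain
\[
 (2\log n+3)\,\alpha(V)\ge\bigl(h(q)-h(1/n)\bigr)\E|U|-\E P(z)
 \ge\Bigl(\frac1{20}-\frac1{75}-o(1)\Bigr)\frac{|V|\log n}{n}.
\]
As $\frac1{20}-\frac1{75}>\frac1{30}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=40C\sqrt N$, which is at least $n_0$ when $N\ge n_0^2$. The average degree is at most $3CN\log N$, so at least $N/2$ points have degree at most $6CN\log N\le\frac1{100}n^2\log n$. Keep only these points, and replace each line by its intersection with them. The resulting hypergraph is linear, and its lines have at most $C\sqrt N\le n/2$ points. Proposition~\ref{prop:degree} gives
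\[
 \alpha(V)\ge\frac{N/2}{60n}=\frac{\sqrt N}{4800\,C}.\qedhere
\]
\end{proof}

\begin{remark}
The planar consequences follow as in~\cite{PQX}. Payne and Wood~\cite[Lemma~2.1]{PW} deduced from the Szemer\'edi--Trotter theorem that $N$ points in $\mathbb R^2$, with at most $s\ge2$ on a line, span $O(N^2\log s+Ns^2)$ collinear triples. For $s=O(\sqrt N)$ this is $O(N^2\log N)$, so Theorem~\ref{thm:main} gives $\Omega(\sqrt N)$ points in general position. In particular, there is an absolute constant $K_0$ such that any $K_0k^2$ points in the plane include $k$ collinear points or $k$ points in general position.
\end{remark}

\end{document}
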